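\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\gk}{\mathfrak k}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\LST}{\mathrm{LST}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Dom}{\operatorname{Dom}}
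\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[A.E.C. with few models]{A.E.C. with few models have an eventually constant spectrum, assuming squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an a.e.c.\ (abstract elementary class) $K$, let $\dot I(\lambda,K)$ be the number of its models of cardinality $\lambda$ up to isomorphism. Assume that Jensen's principle $\square_\mu$ holds for arbitrarily large $\mu$. This is true in $\mathbf L$, and its failure has large cardinal strength. We prove that every a.e.c.\ satisfies exactly one of:
\begin{enumerate}
\item[$(a)$] for some closed unbounded class $\mathbf C$ of cardinals, $\dot I(\lambda,K)\ge\lambda$ whenever $\lambda\in\mathbf C$ has cofinality $\aleph_0$;
\item[$(b)$] $\dot I(\lambda,K)$ has the same value for all large enough $\lambda$, and the large models of $K$ are partitioned into a set of a.e.c.'s, each categorical in all large enough cardinals.
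\end{enumerate}
No amalgamation, tameness or categoricity is assumed. Under the stated hypothesis this proves a conjecture of Shelah in a strong form. The passage in $(b)$ from a closed unbounded class to all large cardinals uses the recent eventual categoricity theorem; the proof of the conjecture does not.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction to the subject

\noindent\S1\quad Introduction to the paper
\begin{quote}
[Statement, sources of the ideas, outline, notation and quoted facts.]
\end{quote}
\noindent\S2\quad On templates and their monsters
\begin{quote}
[With few models there are boundedly many kinds of EM models, and long sequences in them have averages.]
\end{quote}
\noindent\S3\quad Unions of chains
\begin{quote}
[Squares are used in \ref{square} and nowhere else. Each kind of EM model gives an a.e.c., \ref{aec}.]
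\end{quote}
\noindent\S4\quad Countably many indiscernibles are enough
\begin{quote}
[An EM model on the rationals with many constants is highly saturated, \ref{rationals}.]
\end{quote}
\noindent\S5\quad From EM models to all models
\begin{quote}
[Every large model is equivalent to an EM model, \ref{all}. We deduce the main theorem.]
\end{quote}
\noindent\S6\quad Concluding Remarks

\section{Introduction to the subject}

For a countable complete first order theory $T$, either $\dot I(\lambda,T)$ is constant from some point on, or $\dot I(\aleph_\alpha,T)\ge|\alpha|$ for all $\alpha$ (see \cite{Shc}, and \cite[1.1]{Sh893} for this formulation). Morley's categoricity theorem concerns the constant value $1$. One would like to know whether the spectrum of an a.e.c.\ is as well behaved.

Nearly all the work on large models of a.e.c.'s has concerned the value $1$. Categoricity was transferred under amalgamation \cite{Sh394}, under tameness \cite{GV}, with the help of diamonds \cite{Vas}, and from large cardinals \cite{SV}; see \cite{Bal}, \cite{Shh} for the background. The eventual categoricity conjecture has now been proved in ZFC in the preprint \cite{OAI}, which also discusses earlier announcements by Esp\'\i ndola.

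Much less is known when there is more than one model. Shelah \cite[3.16]{Sh893} proved that, at the cardinals $\lambda$ of cofinality $\aleph_0$ in a suitable closed unbounded class, either there are always at least $\lambda$ models, or all models have arbitrarily large extensions; see also Boney \cite{Bon}. These two alternatives are compatible. Shelah presented that theorem as a weak form of the following.

\begin{conjecture}[{\cite[1.3(1)]{Sh893}}]\label{conj}
Let $K$ be an a.e.c. Among the cardinals $\lambda=\beth_\lambda$ of cofinality $\aleph_0$, those with $\dot I(\lambda,K)<\lambda$ and those with $\dot I(\lambda,K)\ge\lambda$ cannot both form stationary classes.
\end{conjecture}

His stated motivation was to find a parallel of the first order dichotomy above. We prove such a parallel, and with it Conjecture \ref{conj}, under a set theoretic hypothesis.

\section{Introduction to the paper}

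\subsection{Content}
The hypothesis is
\begin{enumerate}
\item[$(\square)$] $\square_\mu$ holds for arbitrarily large cardinals $\mu$.
\end{enumerate}
It holds in $\mathbf L$ \cite{Jen}. If it fails, then square fails at a singular strong limit cardinal, so AD holds in $\mathbf L(\mathbb R)$ \cite{Ste}. No hypothesis on cardinal arithmetic is made.

\begin{definition}
A cardinal $\lambda$ is \emph{$\theta$-admissible} when $\lambda=\sum_{n<\omega}\lambda_n$ for some infinite cardinals $\lambda_0\le\lambda_1\le\cdots$ with $\lambda_n^\theta=\lambda_n$.
\end{definition}

This covers every infinite $\lambda=\lambda^\theta$ and every strong limit $\lambda>\theta$ of cofinality $\aleph_0$.

\begin{theorem}\label{main}
Assume $(\square)$. Every a.e.c.\ $\gk=(K,\le_\gk)$ satisfies exactly one of the following.
\begin{enumerate}
\item[$(a)$] For every $\chi$ there is $\theta$ such that $\dot I(\lambda,K)>\chi$ for all $\theta$-admissible $\lambda$. Hence $\dot I(\lambda,K)\ge\lambda$ for all $\lambda$ of cofinality $\aleph_0$ in some closed unbounded class.
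\item[$(b)$] There are a cardinal $\chi_*$ (possibly finite or zero) and a.e.c.'s $K_i\subseteq K$ for $i<\chi_*$ such that:
\begin{enumerate}
\item[$(\alpha)$] every large enough member of $K$ belongs to exactly one $K_i$;
\item[$(\beta)$] every $K_i$ is categorical in all $\lambda$ of cofinality $\aleph_0$ in some closed unbounded class;
\item[$(\gamma)$] every $K_i$ is categorical in all large enough cardinals, so $\dot I(\mu,K)=\chi_*$ for all large enough $\mu$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{conclusion}\label{cor}
Assume $(\square)$.

\noindent 1) Conjecture \ref{conj} holds.

\noindent 2) There is one closed unbounded class $\mathbf C$ such that for every a.e.c.\ $\gk$ and every $\lambda\in\mathbf C$ of cofinality $\aleph_0$ above $\LST_\gk$,
\[
\dot I(\lambda,K)<\lambda\quad\Longrightarrow\quad \dot I(\mu,K)=\dot I(\lambda,K)\text{ for all }\mu\ge\lambda .
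\]
\end{conclusion}

Only \ref{main}$(b)(\gamma)$ and \ref{cor}(2) rely on \cite{OAI}. We do not know whether $(\square)$ can be omitted.

\subsection{Discussion}
If $K$ is categorical in a large $\lambda$, then its model of that cardinality is an EM (Ehrenfeucht--Mostowski) model, and the union of a short chain of copies of it is again a copy of it. With just two models in $\lambda$ neither statement is automatic. Finding substitutes for them is the work of this paper.

Several tools are borrowed. From \cite{Sh893} we take the comparison of EM models over saturated orders by counting. The use of $\mathbb L_{\infty,\theta}$ to get amalgamation at closed enough cardinals of cofinality $\aleph_0$ comes from \cite[Ch.~IV]{Shh}, and such cardinals are central in \cite{OAI} too. Averages go back to \cite{Shc}. Baldwin and Shelah \cite{BS} used squares to turn a failure of smoothness into many models, in classes with a given independence notion and prime models; Claim \ref{square} is in that tradition. The induction in \ref{rationals} adapts Shelah's proof that saturated models are model homogeneous \cite[Ch.~II]{Shh}. Claim \ref{stat} combines a rank bound in the style of Kunen and Martin with the postponement of moves used in \cite{Sh797} and \cite[\S4]{Sh893}.

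\subsection{What is done}
Suppose that $(a)$ fails. In \S2 we see that the EM models over saturated orders come in boundedly many kinds. In \S3 we show that the models equivalent to one of them form an a.e.c.; these are the $K_i$.

It remains to show that every large model $M$ lies in some $K_i$. The difficulty is that $M$ is not known to contain any infinite set of indiscernibles for its Skolem functions. In \S4 we prove that countably many indiscernibles already generate a member of some $K_i$, provided there are many constants. A countable set can be approached in $\omega$ steps, and in \S5 a rank argument uses this to find members of $\bigcup_iK_i$ inside $M$, closed under prescribed functions. An induction on quantifier rank then makes them elementary in $M$.

\subsection{Definitions, notation and quoted facts}

\begin{convention}
$\gk=(K,\le_\gk)$ is an a.e.c.\ with vocabulary $\tau$ and L\"owenheim--Skolem--Tarski number $\LST_\gk\ge|\tau|+\aleph_0$. The letters $\theta,\kappa,\lambda,\mu,\nu,\rho$ denote cardinals above $\LST_\gk$. Tuples may be infinite, the length of a tuple is the cardinality of its index set, and we treat sets as tuples when convenient.
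\end{convention}

\begin{definition}
For tuples of length $<\theta$, we define $(M,\bar a)\equiv^\beta_\theta(N,\bar b)$ by induction on the ordinal $\beta$. It means that $\bar a,\bar b$ satisfy the same atomic formulas, and that for every $\beta'<\beta$, each extension of one side by a tuple of length $<\theta$ is $\equiv^{\beta'}_\theta$ to some extension of the other side. We write $M\prec^\beta_\theta N$ when $M\subseteq N$ and $(M,\bar a)\equiv^\beta_\theta(N,\bar a)$ for all $\bar a$ from $M$ of length $<\theta$. Omitting $\beta$ means ``for all $\beta$''. Thus $\equiv_\theta$ and $\prec_\theta$ refer to $\mathbb L_{\infty,\theta}$.
\end{definition}

\begin{fact}[standard, see \cite{Dic}]\label{logic}
1) Let $M\subseteq N$. Suppose that for all $\beta'<\beta$, $\bar a$ from $M$ and $\bar b$ from $N$, of length $<\theta$, there is $\bar b'$ from $M$ with $(N,\bar a\bar b)\equiv^{\beta'}_\theta(N,\bar a\bar b')$. Then $M\prec^\beta_\theta N$.

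\noindent 2) If $M$ is the union of a $\prec_\theta$-directed system, and every subset of $M$ of size $<\theta$ lies in one member, then all members are $\prec_\theta M$.

\noindent 3) For regular $\theta$ and any $M$ there is $\beta$ such that $N\equiv^\beta_\theta M$ implies $N\equiv_\theta M$.

\noindent 4) If $\cf(\kappa)=\aleph_0$, then $\equiv_\kappa$-equivalent models of cardinality $\kappa$ are isomorphic.

\noindent 5) Given $\theta,\beta$, there are arbitrarily large $\rho$ such that for every $M\in K$, every subset of $M$ of size $\le\rho$ lies in some $N$ of size $\le\rho$ with $N\le_\gk M$ and $N\prec^\beta_\theta M$.
\end{fact}

\begin{fact}\label{kueker}
1) (\cite[\S7]{Kue}) If $N\in K$ and $M\prec_\theta N$, then $M\in K$ and $M\le_\gk N$.

\noindent 2) (The presentation theorem, \cite[Ch.~I]{Shh}) Every $M\in K$ carries $\le\LST_\gk$ finitary functions, constants included, such that every subset closed under them is $\le_\gk M$.
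\end{fact}

\begin{definition}
A \emph{template} $\Phi$ for $\gk$ has a set of \emph{terms}, each of finite arity $\ge0$; their number is $|\Phi|$. It assigns to each linear order $I$ a model $\Phi(I)\in K$ whose elements are the values $\sigma(\bar t)$ of terms at increasing tuples from $I$, so that:
\begin{enumerate}
\item[$(a)$] the truth of an atomic formula (equality included) depends only on the terms and on the order type of the indices involved;
\item[$(b)$] $I\subseteq J$ implies $\Phi(I)\le_\gk\Phi(J)$;
\item[$(c)$] some unary term is one-to-one.
\end{enumerate}
We write $\bar\sigma(\bar s)$ for a tuple of values with indices from $\bar s$. For a set $\Sigma$ of terms, $\Sigma(I)$ is the set of their values on $I$.
\end{definition}

So $\Phi(I)$ is the model usually written $\mathrm{EM}_\tau(I,\Phi)$.

\begin{fact}[Morley's method; \cite{Mor}, {\cite[\S8]{Sh394}}, {\cite[1.14]{Sh893}}]\label{morley}
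Let $M\in K$ and $\vartheta=\beth_{(2^\rho)^+}$. For finite $s\subseteq\vartheta$ let $M_s\le_\gk M$ have size $\le\rho$ and increase with $s$, and let $a_\alpha\in M_{\{\alpha\}}$ be pairwise distinct. Then there is a template $\Psi$ with $\Psi(\emptyset)=M_\emptyset$ and the following property. For each finite linear order $I$ there are an increasing $\pi:I\to\vartheta$ and an isomorphism $\Psi(I)\to M_{\pi(I)}$ over $M_\emptyset$ which maps $\Psi(I')$ onto $M_{\pi(I')}$ for every $I'\subseteq I$.
\end{fact}

\begin{fact}[\cite{OAI}]\label{ecc}
An a.e.c.\ which is categorical in arbitrarily large cardinals is categorical in all large enough cardinals.
\end{fact}

\section{On templates and their monsters}

Until the proof of Theorem \ref{main} at the end of \S5 we assume:

\begin{hypothesis}\label{hyp}
$K$ has arbitrarily large models, $\chi>\LST_\gk$, and for every $\theta$ the class $\Lambda=\{\lambda:\dot I(\lambda,K)\le\chi\}$ has a $\theta$-admissible member. In particular $\Lambda$ is unbounded.
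\end{hypothesis}

A linear order is \emph{$\theta$-saturated} when there is a point between any two of its subsets $X<X'$ of size $<\theta$, possibly empty. Let $Y\times J$ be the result of replacing each point of $Y$ by a copy of $J$. Note:
\begin{enumerate}
\item[$\boxplus$] if $J$ is $\theta$-saturated and $Y$ is a set of ordinals with a last element, then $Y\times J$ is $\theta$-saturated.
\end{enumerate}
[Why? Look in the first copy of $J$ which meets $X'$, or in the last copy if $X'=\emptyset$.]

Let $\bS$ be the class of surreal numbers, as a linear order. An embedding into $\bS$ of a suborder of any linear order extends to the whole order. The \emph{monster} of a template $\Phi$ is the class model $\Phi(\bS)$, and $\bM$ always denotes a monster.

If $I,J$ are $\theta$-saturated, and $\bar s$ from $I$ and $\bar t$ from $J$ have length $<\theta$ and the same order type, then back and forth gives $(\Phi(I),\bar\sigma(\bar s))\equiv_\theta(\Phi(J),\bar\sigma(\bar t))$. So $\equiv_\theta$ and $\prec_\theta$ make sense for $\Phi(\bS)$: compute them in $\Phi(I)$ for any large enough $\theta$-saturated set $I\subseteq\bS$.

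\begin{definition}
1) For tuples from two possibly different monsters, $\bar a\equiv\bar b$ means that they are $\equiv_\theta$-equivalent for all large $\theta$. We then call the map $\bar a\mapsto\bar b$ \emph{elementary}. Types and the notation $\bar a\equiv_A\bar b$ refer to this relation. Two monsters are \emph{equivalent} when the empty map between them is elementary.

\noindent 2) A set $A\subseteq\bM$ is \emph{$\theta$-saturated} when every type of a tuple of length $<\theta$ over a subset of $A$ of size $<\theta$ is realized in $A$.
\end{definition}

Order preserving maps between subsets of $\bS$ induce elementary maps.

\begin{claim}\label{basic}
1) An elementary map between monsters extends to any larger set.

\noindent 2) There are at most $\chi$ monsters up to equivalence.
\end{claim}

\begin{proof}
1) Let $\bar a\equiv\bar b$ and let $\bar c$ be given. For each large $\theta$ there is $\bar d$ with $\bar a\bar c\equiv_\theta\bar b\bar d$. The type of $\bar d$ over $\bar b$ is determined by its terms and by the order type of its indices over those of $\bar b$. These descriptions form a set, so one of them works for arbitrarily large $\theta$.

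2) Given $\chi^+$ templates $\Psi$ with inequivalent monsters, choose $\theta$ which distinguishes all of them, a $\theta$-saturated $J$, and $\lambda\in\Lambda$ above $|J|$ and all the $|\Psi|$. By $\boxplus$ the models $\Psi((\lambda+1)\times J)$ are pairwise non-isomorphic, and they have cardinality $\lambda$. This is impossible.
\end{proof}

Fix representatives $\bM_i=\Phi_i(\bS)$, $i<\chi_*$, of the equivalence classes, and put $\kappa_*=\chi+\sum_i|\Phi_i|$. From now on $\theta,\kappa,\mu,\nu\ge\kappa_*$. Every type is realized in some $\bM_i$, so there are at most $2^\theta$ types of tuples of length $\theta$. Hence there is $F_1(\theta)>\theta$ such that
\begin{equation}\label{F1}
\text{for tuples of length $\le\theta$ in monsters, $\equiv_{F_1(\theta)}$ implies $\equiv$.}
\end{equation}
A $\theta$-saturated set is $\prec_\theta\bM$, by back and forth. Conversely, by \eqref{F1}, any $N\prec_{F_1(\theta)}\bM$ is $\theta^+$-saturated. The function $F_1$ and the later functions $F_\ell$ are taken to be increasing, with $F_\ell(\theta)\ge2^\theta$.

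\begin{claim}\label{thin}
For each $\theta$ there is $F_2(\theta)$ such that every subset of a monster $\bM$ lies in some $N\prec_\theta\bM$ which is isomorphic to $\Phi_i((\lambda+1)\times J)$, for some $i$, some $\lambda$ and some $\theta$-saturated $J$ of size $\le F_2(\theta)$.

The submodels of $N$ corresponding to $\Phi_i(Y\times J)$, for $\lambda\in Y\subseteq\lambda+1$, are all $\prec_\theta\bM$. Their family is closed under unions of chains, and each $B\subseteq N$ lies in one of them of size $\le|B|+F_2(\theta)$.
\end{claim}

\begin{proof}
By \ref{basic} it is enough to treat one $\bM_i$. Suppose that no bound works. Choose $\theta$-saturated sets $J_\zeta\subseteq\bS$ for $\zeta<\chi^+$ so that $\Phi_i(J_\zeta)$ contains a counterexample to the bound $\sum_{\varepsilon<\zeta}|J_\varepsilon|$. Take $\lambda\in\Lambda$ above all the $|J_\zeta|$. For some $\varepsilon<\zeta$,
\[
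\Phi_i((\lambda+1)\times J_\zeta)\cong\Phi_i((\lambda+1)\times J_\varepsilon).
\]
Embed $(\lambda+1)\times J_\zeta$ in $\bS$ with first copy $J_\zeta$. By $\boxplus$ the model on the left becomes a $\prec_\theta$-submodel of $\bM_i$ including $\Phi_i(J_\zeta)$. This contradicts the choice of $J_\zeta$. The second paragraph of the claim follows from $\boxplus$.
\end{proof}

A sequence $\langle\bar s_k\rangle$ of tuples from $\bS$ is \emph{indiscernible} when the order type of $\bar s_k\bar s_l$ is the same for all $k<l$. The next claim excludes the order property.

\begin{claim}\label{order}
Let $\Psi$ be a template, $u\subseteq\bS$ a set, and $\langle\bar s_k:k<\omega+\omega\rangle$ indiscernible. Suppose the order type of $\bar s_k$ over $u$ is constant for $k<\omega$ and constant for $k\ge\omega$. Then $\bar\sigma(\bar s_0)\equiv_{\Psi(u)}\bar\sigma(\bar s_\omega)$ for any terms $\bar\sigma$.
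\end{claim}

\begin{proof}
Otherwise let $\bar c$ list $\Psi(u)$ and take a large $\theta$ with $\bar\sigma(\bar s_0)\bar c\not\equiv_\theta\bar\sigma(\bar s_\omega)\bar c$. Let $\rho=\rho^\theta\ge F_2(\theta)$, and let $L$ be a linear order of size $\rho$ with more than $\rho$ initial segments.

There is an indiscernible $\langle\bar r_t:t\in L\rangle$ in $\bS$ with the same order type of pairs as the $\bar s_k$. For each initial segment $D$ of $L$ there is a copy $u_D$ of $u$ such that $(\bar r_t,u_D)$ has the order type of $(\bar s_0,u)$ if $t\in D$, and of $(\bar s_\omega,u)$ if $t\notin D$. Indeed, these demands describe a linear order, because any finitely many of them are met by the given sequence.

Let $\bar a_t=\bar\sigma(\bar r_t)$, and let $\bar c_D$ be the copy of $\bar c$ on $u_D$. For $D\ne D'$ there is $t$ with $\bar a_t\bar c_D\not\equiv_\theta\bar a_t\bar c_{D'}$. Put all these tuples in one $N\cong\Phi_i((\lambda+1)\times J)$ as in \ref{thin}. The $\bar a_t$ lie in $\Phi_i(Y\times J)$ for some $Y$ of size $\le\rho$. As $Y$ is well ordered, the points of $(\lambda+1)\times J$ have at most $\rho$ order types over $Y\times J$. Since $\rho^\theta=\rho$, two of the $\bar c_D$ have the same terms and indices of the same order type over $Y\times J$. This is a contradiction.
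\end{proof}

\begin{definition}
An infinite well ordered sequence $\mathbf a=\langle\bar a_k\rangle$ in $\bM_i$ is \emph{straight} when it is presented as $\bar a_k=\bar\sigma(\bar s_k)$ with $\langle\bar s_k\rangle$ indiscernible. For a set $u\subseteq\bS$, each comparison of a coordinate of $\bar s_k$ with a point of $u$ is eventually constant for $k<\omega$. Let $\bar s$ have the resulting \emph{limit order type} over $u$. For $A\subseteq\Phi_i(u)$ put
\[
\Av(\mathbf a)\rest A=\tp(\bar\sigma(\bar s)/A).
\]
This does not depend on $u$. The \emph{average} $\Av(\mathbf a)$ is determined by $\bar\sigma$ and $\langle\bar s_k:k<\omega\rangle$.
\end{definition}

\begin{claim}\label{av}
Consider tuples of length $\le\theta$ in $\bM_i$.

\noindent 1) If $\mathbf a$ is straight, then all but at most $|A|+\theta$ of its members realize $\Av(\mathbf a)\rest A$.

\noindent 2) There is $F_3(\theta)$ such that two averages which differ over some set differ over a set of size $\le F_3(\theta)$.
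\end{claim}

\begin{proof}
1) Let $A\subseteq\Phi_i(u)$ with $|u|\le|A|+\aleph_0$. We may assume that $\bar s_k$ has length $\le\theta$. Each coordinate is monotone or constant in $k$. So the indices $k\ge\omega$ split into at most $|A|+\theta$ intervals, on each of which the order type of $\bar s_k$ over $u$ is constant.

There are $\bar r_n$, $n<\omega$, all of the limit order type over $u$, such that $\langle\bar r_n:n<\omega\rangle$ followed by $\langle\bar s_k:k\ge\omega\rangle$ is indiscernible: finitely many of these demands are met by $\bar r_n=\bar s_{m+n}$ for large $m$. Apply \ref{order} to the $\bar r_n$ and each infinite interval.

2) Up to order isomorphism of the indices, there is only a set of descriptions of pairs of averages.
\end{proof}

\section{Unions of chains}

From now on we also assume $(\square)$. It is used only in the next proof.

\begin{claim}\label{square}
For each $\theta$ there is a successor cardinal $F_4(\theta)$ such that, in any monster, the union of an increasing chain of $F_4(\theta)$-saturated sets is $\theta^+$-saturated.
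\end{claim}

\begin{proof}
Let $\theta_1=F_1(\theta)$. Choose $\mu_\zeta\ge F_2(\theta_1)$ for $\zeta<\chi^+$ such that $\square_{\mu_\zeta}$ holds and $\mu_\zeta\ge\mu_\xi^{++}$ for $\xi<\zeta$. Choose $\lambda\in\Lambda$ above all the $F_2(\mu_\zeta)$. We show that $\lambda^+$ works.

Suppose that $A\subseteq\bM$ is the union of a chain of $\lambda^+$-saturated sets, $B\subseteq A$, and $\tp(\bar d/B)$ is not realized in $A$, where $B$ and $\bar d$ have size $\le\theta$. The cofinality $\partial$ of the chain is then infinite and at most $\theta$. It suffices to prove:
\begin{enumerate}
\item[$(*)_0$] for each $\mu=\mu_\zeta$ there is $N\in K$ of cardinality $\lambda$ with $N\equiv_\mu\bM$ and $N\not\equiv_{\mu^{++}}\bM$.
\end{enumerate}
Indeed, this gives $\chi^+$ non-isomorphic models of cardinality $\lambda\in\Lambda$.

Fix $\mu$ and a $\square_\mu$-sequence $\langle C_\delta:\delta<\mu^+\text{ limit}\rangle$. So $C_\delta$ is a club of $\delta$ of order type $\le\mu$, and $C_\gamma=C_\delta\cap\gamma$ when $\gamma$ is a limit point of $C_\delta$. For some $\varepsilon\le\mu$ of cofinality $\partial$, the set $S=\{\delta:\otp(C_\delta)=\varepsilon\}$ is stationary. List a cofinal part of the chain, with repetitions, as an increasing sequence $\langle A_j:j<\varepsilon\rangle$. For $\varepsilon\le j<\mu$ let $A_j$ be one fixed $\lambda^+$-saturated set including $A$.

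For $\alpha<\mu^+$ let $P_\alpha=\{C_\delta\cap(\alpha+1):\alpha\in C_\delta\}$, and for $c\in P_\alpha$ let $j(c)=\otp(c\cap\alpha)$. Each $c\in P_\alpha$ is finite or is the union of a finite set and some $C_\gamma$, $\gamma\le\alpha$. So $|P_\alpha|\le\mu$.

We choose an increasing continuous sequence $\langle N_\alpha:\alpha<\mu^+\rangle$ with $N_0$ empty, and embeddings $f_\alpha:N_\alpha\to\bM$. The $f_\alpha$ need not extend one another. Call $h:N_\alpha\to\bM$ \emph{correct} when $h\circ f_\alpha^{-1}$ is elementary. We also choose $h_c,B_c$ for $c\in P_\alpha$, and we require:
\begin{enumerate}
\item[$(a)$] $f_\beta\rest N_\alpha$ is correct for $\alpha<\beta$;
\item[$(b)$] $\Rang(f_{\alpha+1})\prec_\mu\bM$ has cardinality $\lambda$;
\item[$(c)$] for $c\in P_\alpha$, the map $h_c:N_{\alpha+1}\to A_{j(c)}$ is correct and extends $h_{c\cap(\gamma+1)}$ for all $\gamma\in c\cap\alpha$;
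\item[$(d)$] for $c\in P_\alpha$, we have $B_c\subseteq N_{\alpha+1}$ and $h_c(B_c)=B\cap A_{j(c)}$;
\item[$(e)$] $f_\delta=\bigcup\{h_{C_\delta\cap(\alpha+1)}:\alpha\in C_\delta\}$ for limit $\delta$.
\end{enumerate}

At a limit stage, $(e)$ defines $f_\delta$, and $(a)$ follows from $(c)$.

At stage $\alpha+1$, for $c\in P_\alpha$ let $h_c^-=\bigcup\{h_{c\cap(\gamma+1)}:\gamma\in c\cap\alpha\}$. This map is empty, or is an earlier $h_{c'}$, or else $c\cap\alpha=C_\alpha$ and it is $f_\alpha$. In all cases it is correct and its range lies in $A_{j(c)}$. So $f_\alpha\circ(h_c^-)^{-1}$ is elementary. Extend it to an elementary $g_c$ with domain $\Rang(h^-_c)\cup(B\cap A_{j(c)})$. By \ref{thin} there is $N'\prec_\mu\bM$ of cardinality $\lambda$ which includes the ranges of $f_\alpha$ and of all the $g_c$. Extend $f_\alpha$ to an isomorphism $f_{\alpha+1}$ from some $N_{\alpha+1}\supseteq N_\alpha$ onto $N'$. As $A_{j(c)}$ is $\lambda^+$-saturated, $g_c^{-1}$ extends to an elementary map of $N'$ into $A_{j(c)}$. Its composition with $f_{\alpha+1}$ is $h_c$, and $(d)$ determines $B_c$.

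Let $N=\bigcup_\alpha N_\alpha$. By $(a)$ and $(b)$ the models $N_{\alpha+1}$ form a $\prec_\mu$-chain. So $N\in K$ by \ref{kueker}, and $N_{\alpha+1}\prec_\mu N$ by \ref{logic}(2). Hence:
\begin{enumerate}
\item[$(*)_1$] $(N,\bar a)\equiv_\mu(\bM,f_\alpha(\bar a))$ for $\bar a$ from $N_\alpha$ of length $<\mu$; in particular $N\equiv_\mu\bM$.
\end{enumerate}
For $\delta\in S$ put $B^\delta=\bigcup\{B_{C_\delta\cap(\alpha+1)}:\alpha\in C_\delta\}$.
\begin{enumerate}
\item[$(*)_2$] If $\delta\in S$, there is no $Q\prec_{\theta_1}N$ with $B^\delta\subseteq Q\subseteq N_\delta$.
\end{enumerate}
[Why? The map $f_\delta$ sends $N_\delta$ into $A$ and $B^\delta$ onto $B$. By $(*)_1$ such a $Q$ contains $\bar d'$ with $(N,B^\delta\bar d')\equiv_{\theta_1}(\bM,B\bar d)$. By $(*)_1$ and \eqref{F1}, $f_\delta(\bar d')$ realizes $\tp(\bar d/B)$ in $A$.]

Now suppose $N\equiv_{\mu^{++}}\bM$. The union $Z$ of all the $B_c$ has size $\le\mu^+$. Copy $Z$ into $\bM$ by one move of the back and forth. By \ref{thin}, the copy is covered by an increasing continuous $\mu^+$-sequence of $\prec_{\theta_1}$-submodels of $\bM$ of size $\le\mu$. Copy their union back by a second move. We obtain an increasing continuous sequence of $Q_\alpha\prec_{\theta_1}N$, of size $\le\mu$, which covers $Z$. For a club of $\delta<\mu^+$ we have $Q_\delta\subseteq N_\delta$, and $B_c\subseteq Q_\delta$ for all $c\in\bigcup_{\alpha<\delta}P_\alpha$. Any $\delta\in S$ in this club contradicts $(*)_2$. So $(*)_0$ holds.
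\end{proof}

\begin{definition}
1) A cardinal $\kappa>\kappa_*$ is \emph{good} when it is strong limit of cofinality $\aleph_0$ and closed under $F_1,\dots,F_4$. It is \emph{very good} when it is also a limit of good cardinals.

\noindent 2) For good $\kappa$, let $K_{i,\kappa}=\{M\in K:M\equiv_\kappa\bM_i\}$ and $\gk_{i,\kappa}=(K_{i,\kappa},\prec_\kappa)$. Put $K^*_\kappa=\bigcup_iK_{i,\kappa}$.
\end{definition}

There are arbitrarily large very good cardinals. By \eqref{F1} the classes $K_{i,\kappa}$, $i<\chi_*$, are pairwise disjoint.

Let $M\in K_{i,\kappa}$. A tuple from $M$ of length $<\kappa$ is $\equiv_\kappa$-equivalent to a tuple of $\bM_i$, which is unique up to $\equiv$. This defines its type. So we may speak of $\theta$-saturated subsets of $M$ for $\theta\le\kappa$. A subset of $M$, or of a monster, is $\kappa$-saturated iff it is a $\prec_\kappa$-submodel.

\begin{claim}\label{smooth}
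Let $\kappa$ be good and let $M\in K^*_\kappa$, or let $M$ be a monster.

\noindent 1) For $\theta<\kappa$, the conclusion of \ref{square} holds in $M$. Hence a directed union of $\prec_\kappa$-submodels of $M$ is $\prec_\kappa M$.

\noindent 2) Let $\kappa_n$ increase to $\kappa$. Any $A\subseteq M$ of size $\le\kappa$ is covered by an increasing sequence of sets $B_n\subseteq M$ such that $|B_n|<\kappa$ and $B_n$ is $\kappa_n^+$-saturated. The union of any such sequence is $\prec_\kappa M$ and has size $\kappa$.
\end{claim}

\begin{proof}
There are at most $2^\nu$ types of tuples of length $\nu$. So, inside a $\nu^+$-saturated set, every subset of size $\le2^\nu$ lies in a $\nu^+$-saturated subset of size $\le2^\nu$.

1) Let $F_4(\theta)=\nu^+$. Let $\langle A_j:j<\partial\rangle$ be the chain, where we may assume $\partial\le\theta$, and let $B$ be a subset of its union of size $\le\theta$. Choose increasing $\nu^+$-saturated sets $A'_j\subseteq A_j$ of size $\le2^\nu$ with $B\cap A_j\subseteq A_j'$. Their union has size $<\kappa$, so we can copy it into the monster and apply \ref{square}. Directed unions reduce to chains by induction on the size of the system.

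2) This follows from the first paragraph and part (1).
\end{proof}

A \emph{$\prec_\kappa$-embedding} is an isomorphism onto a $\prec_\kappa$-submodel.

\begin{claim}\label{ap}
Let $\kappa$ be good, and let $N\prec_\kappa N'$ be members of $K_{i,\kappa}$ of cardinality $\kappa$. Every $\prec_\kappa$-embedding of $N$ into a monster extends to a $\prec_\kappa$-embedding of $N'$.
\end{claim}

\begin{proof}
By \ref{basic}(1) we may assume that the embedding is an inclusion $N\prec_\kappa\bM_i$. Fix $\bar b$ from $N'$ of length $\theta<\kappa$ and put $\nu=F_3(\theta)$. Call an average \emph{based} when it is the average of a straight sequence of more than $\nu$ tuples from $N$, indexed like $\bar b$.
\begin{enumerate}
\item[$(*)_1$] Two based averages which agree over all subsets of $N$ of size $\le\nu$ are equal.
\end{enumerate}
[Why? Take both sequences of length $\nu^+$. If the averages differ, they differ over some $A$ of size $\le\nu$. Move $A$ into $N$ by an elementary map fixing both sequences. By \ref{av}(1) the averages differ over the image of $A$.]
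\begin{enumerate}
\item[$(*)_2$] There is a based average $\mathbf q_{\bar b}$ with $\mathbf q_{\bar b}\rest A=\tp(\bar b/A)$ for all $A\subseteq N$ of size $<\kappa$.
\end{enumerate}
[Why? By $(*)_1$ it is enough to find one for the sets of size $\le\mu$, for each fixed $\mu\in[\nu,\kappa)$. Suppose that every based $\mathbf q$ fails over some $A_{\mathbf q}\subseteq N$ of size $\le\mu$. Let $\rho=(2^{\mu^+})^+$. For $k<\rho$ choose $\bar b_k$ from $N$, with a presentation by terms and indices, so that it realizes $\tp(\bar b/A_{\mathbf q})$ for every based $\mathbf q$ which is the average of a straight subsequence of $\langle\bar b_l:l<k\rangle$. There are at most $\rho^{\aleph_0}<\kappa$ such $\mathbf q$, so this is possible.

By the Erd\H os--Rado theorem there is a straight subsequence of length $\mu^{++}$. Its average $\mathbf q$ is based, and is also the average of its first $\mu^+$ members. All its later members realize $\tp(\bar b/A_{\mathbf q})$. By \ref{av}(1) some of them realize $\mathbf q\rest A_{\mathbf q}$, a contradiction.]

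Write $N'=\bigcup_nB_n$ as in \ref{smooth}(2), and let $\bar b_n$ list $B_n$. By $(*)_1$, restricting $\mathbf q_{\bar b_{n+1}}$ to the variables of $\bar b_n$ gives $\mathbf q_{\bar b_n}$. So by \ref{basic}(1) we can choose realizations $\bar b'_n$ of $\mathbf q_{\bar b_n}\rest N$ in $\bM_i$, each extending the previous one. The union of the maps $\bar b_n\mapsto\bar b_n'$ embeds $N'$ in $\bM_i$, and it fixes $N$ by $(*)_2$. The image of $B_n$ is $\kappa_n^+$-saturated, so the range is $\prec_\kappa\bM_i$ by \ref{smooth}(2).
\end{proof}

\begin{conclusion}\label{aec}
For good $\kappa$, $\gk_{i,\kappa}$ is an a.e.c.\ with L\"owenheim--Skolem--Tarski number $\kappa$.
\end{conclusion}

\begin{proof}
Coherence is immediate. Claim \ref{smooth} gives smoothness and, by taking directed unions, the L\"owenheim--Skolem--Tarski axiom. It remains to show that the union $M$ of a $\prec_\kappa$-chain $\langle M_j:j<\delta\rangle$ in $K_{i,\kappa}$ is a $\prec_\kappa$-extension of each $M_j$. Note that $M\in K$ by \ref{kueker}.

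First let $\delta<\kappa^+$ and $\|M_j\|=\kappa$. By smoothness we may assume that the chain is continuous. Choose increasing $\prec_\kappa$-embeddings of the $M_j$ into $\bM_i$. Use \ref{smooth}(2) and \ref{logic}(4) at $0$, \ref{ap} at successors, and \ref{smooth}(1) at limits. Their union is a $\prec_\kappa$-embedding of $M$, which gives the assertion. The same then holds for directed systems of at most $\kappa$ models of size $\kappa$.

In general, let $\mathcal D$ be the directed family of all $N$ of size $\kappa$ with $N\prec_\kappa M_j$ for some $j$. By the first case and smoothness, the unions of its directed subfamilies of size $\le\kappa$ form a system to which \ref{logic}(2) applies. So every $N\in\mathcal D$ is $\prec_\kappa M$. Thus $M\in K_{i,\kappa}$, and $M_j\prec_\kappa M$ by \ref{smooth}(1).
\end{proof}

\section{Countably many indiscernibles are enough}

In this section $\Psi$ is a template of any size, $\bM=\Psi(\bS)$, and $\bQ\subseteq\bS$ is the set of rationals. For a finite $r\subseteq\bS$ and a finite increasing $\bar t$ disjoint from $r$, let $\sigma[r,\bar t]$ be the value of $\sigma$ at the increasing list of $r\cup\bar t$. Say that $\bar t'$ is \emph{similar} to $\bar t$ when they have the same order type over $r$.

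\begin{claim}\label{position}
If $r\subseteq Y\subseteq\bS$, and $\bar t,\bar t'$ are similar and disjoint from the set $Y$, then $\sigma[r,\bar t]\equiv_{\Psi(Y)}\sigma[r,\bar t']$.
\end{claim}

\begin{proof}
We can pass from either tuple to their coordinatewise maximum by changing one coordinate at a time, starting from the top. So assume that they differ only in $t_k<t'_k$. Let $u$ consist of $Y$ and the other coordinates. Choose an increasing $\omega$-sequence which starts at $t_k$, stays in its cut over $u$, and lies below $t'_k$. Follow it by one which starts at $t_k'$ and stays in its cut over $u$. Apply \ref{order}, keeping $r$ and the other coordinates constant.
\end{proof}

So $(\sigma,r,\bar t)$ determines a type $q\rest A$ over every set $A\subseteq\bM$. It is the type of $\sigma[r,\bar t']$, for any similar $\bar t'$ disjoint from some $Y\supseteq r$ with $A\subseteq\Psi(Y)$. We call $q$ a \emph{generic type with root $r$}.

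\begin{claim}\label{realize}
For each $\kappa$ there is $F_5(\kappa)$ such that if $(A)$ then $(B)$, where:
\begin{enumerate}
\item[$(A)$] $\|\Psi(\emptyset)\|\ge F_5(\kappa)$, $\Sigma$ is a set of at most $\kappa$ terms, $\bQ\subseteq X\subseteq\bS$, $|X|\le\kappa$, and $q$ is a generic type with root $r\subseteq\bQ$;
\item[$(B)$] $q\rest\Sigma(X)$ is realized in $\Psi(\bQ)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\kappa'>\kappa$ be good, $\rho=2^{\kappa'}$, and $F_5(\kappa)\ge\beth_{(2^\rho)^+}$. Let $I\supseteq X$ be a $\kappa'$-saturated subset of $\bS$ of size $\rho$. Then $M=\Psi(I)\prec_{\kappa'}\bM$, and $M\in K_{i,\kappa'}$ for some $i$.

Let $q$ come from $(\sigma,r,\bar t)$. For $\alpha<(2^\kappa)^+$ choose pairwise disjoint $\bar t_\alpha$ from $I$ similar to $\bar t$, and put $b_\alpha=\sigma[r,\bar t_\alpha]$. Then:
\begin{enumerate}
\item[$(*)_1$] if $|A|\le\kappa$, all but at most $\kappa$ of the $b_\alpha$ realize $q\rest A$.
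\end{enumerate}
Let $N\prec_{\kappa'}M$ have size $\le\rho$ and include $\Sigma(I)$ and all the $b_\alpha$.
\begin{enumerate}
\item[$(*)_2$] Some $y\in M$ realizes $q\rest A$ for every $A\subseteq N$ of size $\le\kappa$.
\end{enumerate}
[Why? Apply \ref{morley} to the a.e.c.\ $\gk_{i,\kappa'}$ and the model $M$, with $M_\emptyset=N$. We get a template $\Theta$ with $\Theta(\emptyset)=N$. For finite $s$, the model $\Theta(s)$ is $\prec_{\kappa'}\Theta(\bS)$ and has a $\prec_{\kappa'}$-embedding into $M$ over $N$. By \ref{kueker}, $\Theta$ is also a template for $\gk$. So there is an elementary map $g$ from $N$, as a subset of $\Theta(\bS)$, into some $\bM_j$.

By the Erd\H os--Rado theorem there is $E$ of size $\kappa^+$ such that $\langle g(b_\alpha):\alpha\in E\rangle$ is straight. Realize its average over $g(N)$, and use \ref{basic}(1) to pull the realization back to $y^*\in\Theta(\bS)$. By \ref{av}(1), for each $A\subseteq N$ of size $\le\kappa$ we have $y^*\equiv_Ab_\alpha$ in $\Theta(\bS)$ for all but at most $\kappa$ many $\alpha\in E$.

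Choose a finite $s$ with $y^*\in\Theta(s)$, and let $y$ be its image in $M$. For the same $A$ and $\alpha$ we have $(\bM,yA)\equiv_{\kappa'}(\bM,b_\alpha A)$. Now use \eqref{F1} and $(*)_1$.]

Write $y=\sigma'(\bar v)$ with $\bar v$ from $I$. Choose $\bar w$ from $\bQ$ of the same order type over $r$, and put $a=\sigma'(\bar w)\in\Psi(\bQ)$. There is an order embedding $\pi:X\to I$ which fixes $r$ and sends $\bar w$ to $\bar v$. Take $\bar t'$ similar to $\bar t$ and disjoint from $X$, and extend $\pi$ to an embedding of $X\cup\bar t'$ into $\bS$. The induced elementary map sends
\[
a,\quad\sigma[r,\bar t'],\quad\Sigma(X)\qquad\text{to}\qquad y,\quad\sigma[r,\pi\bar t'],\quad\Sigma(\pi X).
\]
By $(*)_2$, $y$ and $\sigma[r,\pi\bar t']$ have the same type over $\Sigma(\pi X)\subseteq N$. So $a$ realizes $q\rest\Sigma(X)$.
\end{proof}

We now pass from single elements to infinite tuples. A union of elementary maps on arbitrary sets is not known to be elementary, so we carry saturated models along. These use indices outside $\bQ$, some of which are given up at each step.

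\begin{theorem}\label{rationals}
If $\kappa$ is very good and $\|\Psi(\emptyset)\|\ge F_5(\kappa)$, then $\Psi(\bQ)\prec_\kappa\bM$. In particular $\Psi(\bQ)\in K^*_\kappa$.
\end{theorem}

\begin{proof}
Let $\kappa_n$ be good cardinals increasing to $\kappa$. Let $J$ be the union of an increasing sequence of $\kappa_n$-saturated orders $J_n$ of size $<\kappa$. For $u\subseteq\kappa$ of size $\kappa$ let
\[
X_u=\bQ\times(1+u\times J).
\]
Thus each rational is followed by one copy of $J$ for each member of $u$. We regard $X_\kappa$ as a subset of $\bS$, with $\bQ\subseteq X_u\subseteq X_\kappa$. All the $X_u$ are isomorphic.
\begin{enumerate}
\item[$(*)_1$] $\Psi(X_\kappa)\prec_\kappa\bM$.
\end{enumerate}
[Why? For $m\ge n$ and finite nonempty $s\subseteq\bQ$, $v\subseteq\kappa$, the order $s\times(1+v\times J_m)$ without its first point is $\kappa_n$-saturated. These orders form a directed family with union $X_\kappa$. By \ref{smooth}(1), $\Psi(X_\kappa)$ is $\kappa_n$-saturated, for every $n$.]

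Call a set $\Sigma$ of at most $\kappa$ terms \emph{full} when $\Sigma(X_\kappa)\prec_\kappa\bM$. Then $\Sigma(X_u)\prec_\kappa\bM$ for every $u$ as above. The union of a chain of at most $\kappa$ full sets is full. Every set of at most $\kappa$ terms lies in a full one: alternate $\omega$ times between applying \ref{smooth}(2) in $\Psi(X_\kappa)$ and adding terms for the new elements.

Let $A\subseteq\Psi(\bQ)$ have size $<\kappa$, and let $\bar c=\langle c_\xi:\xi<\zeta\rangle$ be from $\bM$, with $\zeta<\kappa$. We must realize $\tp(\bar c/A)$ in $\Psi(\bQ)$. Let $\bM$ be equivalent to $\bM_i$. By induction on $\xi\le\zeta$ we choose $\Sigma_\xi,u_\xi,B_\xi,g_\xi$ such that:
\begin{enumerate}
\item[$(a)$] the $\Sigma_\xi$ are full and increasing, and $A\subseteq\Sigma_0(\bQ)$;
\item[$(b)$] the $u_\xi\subseteq\kappa$ are decreasing, and $|\kappa\setminus u_\xi|\le|\xi|+\aleph_0$;
\item[$(c)$] the $B_\xi\in K_{i,\kappa}$ have size $\kappa$ and are $\prec_\kappa$-increasing, and $\bar c\subseteq B_0\prec_\kappa\bM$;
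\item[$(d)$] $g_\xi$ is a $\prec_\kappa$-embedding of $\Sigma_\xi(X_{u_\xi})$ into $B_\xi$, and $g_0$ is an inclusion;
\item[$(e)$] for $\varepsilon<\xi$, the maps $g_\varepsilon$ and $g_\xi$ agree on $\Sigma_\varepsilon(X_{u_\xi})$;
\item[$(f)$] $c_\xi=g_{\xi+1}(a_\xi)$ for some $a_\xi\in\Sigma_{\xi+1}(\bQ)$.
\end{enumerate}

The case $\xi=0$ is clear. At a limit $\delta$ take the unions of the $\Sigma_\xi$ and of the $B_\xi$, and the intersection of the $u_\xi$. Let $g_\delta=\bigcup_{\xi<\delta}g_\xi\rest\Sigma_\xi(X_{u_\delta})$. By \ref{aec} the requirements hold.

For the successor step, use \ref{ap} to extend $g_\xi^{-1}$ to a $\prec_\kappa$-embedding $e:B_\xi\to\bM$. Write $e(c_\xi)=\sigma[r,\bar t]$, with $r\subseteq\bQ$ and $\bar t$ disjoint from $\bQ$. Remove finitely many members from $u_\xi$ to get $u_{\xi+1}$ such that $\bar t$ is disjoint from $X=X_{u_{\xi+1}}$. Now $e(c_\xi)$ realizes over $\Sigma_\xi(X)$ a generic type with root $r$. By \ref{realize}, some $a_\xi\in\Psi(\bQ)$ realizes the same type.

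Composing $e$ with an elementary map, we get a $\prec_\kappa$-embedding $e':B_\xi\to\bM$ such that $e'(c_\xi)=a_\xi$ and $e'\circ g_\xi$ is the identity on $\Sigma_\xi(X)$. Choose a full $\Sigma_{\xi+1}\supseteq\Sigma_\xi$ with $a_\xi\in\Sigma_{\xi+1}(\bQ)$. Choose $B'\prec_\kappa\bM$ of size $\kappa$ including $e'(B_\xi)\cup\Sigma_{\xi+1}(X)$. Extend $(e')^{-1}$ to an isomorphism from $B'$ onto some $B_{\xi+1}\supseteq B_\xi$, and let $g_{\xi+1}$ be its restriction to $\Sigma_{\xi+1}(X)$.

At the end, $g_\zeta$ fixes $A$ and maps $\bar a=\langle a_\xi:\xi<\zeta\rangle$ to $\bar c$. Therefore
\[
(\bM,A\bar a)\equiv_\kappa(B_\zeta,A\bar c)\equiv_\kappa(B_0,A\bar c)\equiv_\kappa(\bM,A\bar c),
\]
and $\bar a\equiv_A\bar c$ by \eqref{F1}.
\end{proof}

\section{From EM models to all models}

The next claim is the only place where admissibility is needed.

\begin{claim}\label{stat}
Let $\kappa$ be very good. For each $\theta\ge\kappa$ there is $F_6(\theta)$ such that if $(A)$ then $(B)$, where:
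\begin{enumerate}
\item[$(A)$] $M\in K$, $\|M\|\ge F_6(\theta)$, and $\cF$ is a family of at most $\theta$ finitary functions on $M$;
\item[$(B)$] some $\cF$-closed submodel of $M$ of size $\le\theta$ belongs to $K^*_\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\lambda=\sum_n\lambda_n\in\Lambda$ be $\theta$-admissible. Let $\rho\ge F_5(\kappa)+\lambda$ be as in \ref{logic}(5) for $\theta^+$ and the ordinal $\lambda^+$. Take $F_6(\theta)\ge\beth_{(2^\rho)^+}$. We may assume that $\cF$ includes the functions of \ref{kueker}(2).

\smallskip\noindent\emph{Stage A: a model to compare with.}
Apply \ref{morley} to a system of models $M_s\prec^{\lambda^+}_{\theta^+}M$ of size $\rho$, obtaining $\Psi$. By \ref{rationals}, $M'=\Psi(\bQ)$ belongs to some $K_{i,\kappa}$. Let $\cF'$ be a family of $\kappa$ functions on $M'$ whose closed sets are $\prec_\kappa M'$.

Write $\bQ$ as an increasing union of finite sets $W_n$ with $W_0=\emptyset$, and put $M_n'=\Psi(W_n)$. Then $M'_0\prec^{\lambda^+}_{\theta^+}M$ and $M'_n\prec^{\lambda^+}_{\theta^+}M'_{n+1}$. For $\beta<\lambda^+$, a \emph{$\beta$-map} is a map $\bar a\mapsto\bar a'$ of size $\le\theta$ such that $(M,\bar a)\equiv^\beta_{\theta^+}(M'_n,\bar a')$ for all large $n$. Clearly:
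\begin{enumerate}
\item[$(*)_1$] The empty map is a $\beta$-map. If $U\subseteq M$ and $U'\subseteq M'_m$ have size $\le\theta$, then every $(\beta+2)$-map extends to a $\beta$-map whose domain includes $U$ and whose range includes $U'$.
\end{enumerate}

\smallskip\noindent\emph{Stage B: many copies of one model.}
Let $\vartheta$ be large and regular. For $\gamma<\lambda^+$ choose $\gB_\gamma\prec(\mathcal H(\vartheta),\in)$ of size $\lambda$ which includes $\lambda+1$, has $\gamma$ and the objects above as elements, and satisfies:
\begin{enumerate}
\item[$(*)_2$] every subset of $\gB_\gamma$ of size $\le\theta$ is a countable union of members of $\gB_\gamma$.
\end{enumerate}
[Why is this possible? Build $\gB_\gamma$ in $\omega$ steps. Write each step as a union of sets of sizes $\lambda_n$, and put all their subsets of size $\le\theta$ into the next step.]

The model $M^\gamma=M\cap\gB_\gamma$ is $\cF$-closed, belongs to $K$ and has size $\lambda$. As $\dot I(\lambda,K)\le\chi\le\lambda$, there are an unbounded $\Gamma\subseteq\lambda^+$, one model $N=M^{\gamma_0}$, and isomorphisms $e_\gamma:M^\gamma\to N$ for $\gamma\in\Gamma$. Write $N$ as an increasing union of sets $N_n$ of size $\le\lambda_n$.

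Fix $\gamma\in\Gamma$. For each decreasing sequence $\eta=\langle\eta_0>\dots>\eta_k\rangle$ of ordinals below $\gamma$ we choose $p_\eta,D_\eta,D'_\eta$, by induction on $k$, such that:
\begin{enumerate}
\item[$(a)$] $p_\eta\in\gB_\gamma$ is a $(2\cdot\eta_k)$-map;
\item[$(b)$] $\Dom(p_\eta)\subseteq D_\eta\subseteq M^\gamma$ and $\Rang(p_\eta)\subseteq D'_\eta\subseteq M'\cap\gB_\gamma$, and both sets have size $\le\theta$;
\item[$(c)$] $e_\gamma(D_\eta)$ is $\cF$-closed and $D'_\eta$ is $\cF'$-closed;
\item[$(d)$] $D_\eta=\bigcup_{m<\omega}D_{\eta,m}$ and $D'_\eta=\bigcup_{m<\omega}D'_{\eta,m}$, where all these pieces belong to $\gB_\gamma$ and $D'_{\eta,m}\subseteq M'_m$;
\item[$(e)$] if $\eta'$ is a nonempty proper initial segment of $\eta$, then $p_{\eta'}\subseteq p_\eta$, $D_{\eta'}\subseteq D_\eta$ and $D'_{\eta'}\subseteq D'_\eta$; moreover $D_{\eta',m}\subseteq\Dom(p_\eta)$ and $D'_{\eta',m}\subseteq\Rang(p_\eta)$ for $m\le k$.
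\end{enumerate}
Clause $(e)$ asks $p_\eta$ to cover finitely many members of $\gB_\gamma$, so $p_\eta$ exists by $(*)_1$ and elementarity. We then close off to get $D_\eta$ and $D_\eta'$, and use $(*)_2$ for $(d)$.

Also choose functions $d_\eta,d'_\eta$ from $\theta\times(k+1)$ to $D_\eta,D'_\eta$, increasing with $\eta$, whose restrictions to $\theta\times\{k\}$ are already onto.

\smallskip\noindent\emph{Stage C: the rank argument.}
The \emph{code} of $(\gamma,\eta)$ consists of:
\begin{enumerate}
\item[(i)] the atomic diagrams of $e_\gamma\circ d_\eta$ in $(N,\cF)$ and of $d'_\eta$ in $M'$;
\item[(ii)] the relation $\{(x,y):p_\eta(d_\eta(x))=d'_\eta(y)\}$;
\item[(iii)] the sets $d_\eta^{-1}(D_{\eta,m})$ and $(d'_\eta)^{-1}(D'_{\eta,m})$, for $m<\omega$;
\item[(iv)] the sets $Z_n=(e_\gamma\circ d_\eta)^{-1}(N_n)$, for $n<\omega$;
\item[(v)] the function $(e_\gamma\circ d_\eta)\rest Z_k$.
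\end{enumerate}
For each $k$ there are at most $2^\theta\cdot\lambda_k^\theta\le\lambda$ codes. Associate with $(\gamma,\eta)$ the sequence of codes of $(\gamma,\eta')$, for the nonempty initial segments $\eta'$ of $\eta$. As $\gamma$ and $\eta$ vary, these sequences form a tree of size $\le\lambda$. If it had no infinite branch, its ranks would be bounded below $\lambda^+$. But by induction the node associated with $(\gamma,\eta)$ would have rank at least $\eta_k$, and $\Gamma$ is unbounded. So there is an infinite branch. Each finite part of it comes from an actual pair $(\gamma,\eta)$.

Along the branch the diagrams (i) increase. They define a $(\tau\cup\cF)$-structure $D$ and a $\tau$-structure $D'$, on quotients of $\theta\times\omega$. By $(c)$, $D'$ is the union of a $\prec_\kappa$-chain in $K_{i,\kappa}$. So $D'\in K_{i,\kappa}$ by \ref{aec}.

The union of the relations (ii) is a partial $\tau$-isomorphism from $D$ to $D'$. It is total and onto, by (iii) and $(e)$. Finally, by (iv), each $x\in\theta\times\omega$ receives a value in (v) from some level on, always the same. By (i) these values define an embedding of $D$ into $(N,\cF)$. Its range is an $\cF$-closed submodel of $M$ isomorphic to $D'$.
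\end{proof}

\begin{theorem}\label{all}
For every $\theta$ there is $F_7(\theta)$ such that every $M\in K$ of cardinality $\ge F_7(\theta)$ is $\equiv_\theta$-equivalent to some $\bM_i$.
\end{theorem}

\begin{proof}
We may assume that $\theta$ is regular. Fix a very good $\kappa>\theta$. By \ref{logic}(3) there is $\beta_*$ such that $M\equiv^{\beta_*}_\theta\bM_i$ implies $M\equiv_\theta\bM_i$, for all $i$. Let $\partial>\theta+|\beta_*|$ be regular. Let $\lambda_*>\kappa+\partial$ have cofinality $>\partial$, be closed under $F_6$, and be a limit of cardinals as in \ref{logic}(5) for $\theta,\beta_*$.

Let $M\in K$ have cardinality $\ge\lambda_*$. It suffices to prove, by induction on $\beta\le\beta_*$:
\begin{enumerate}
\item[$(*)_\beta$] every $A\subseteq M$ of size $<\lambda_*$ lies in some $N\prec^\beta_\theta M$ with $N\in K^*_\kappa$ and $\|N\|<\lambda_*$.
\end{enumerate}
For $\beta=0$ apply \ref{stat}, with the members of $A$ as constants.

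Let $\beta>0$ and $\mu=|A|+\kappa+\partial$. Let $\langle\beta_\xi:\xi<\partial\rangle$ list the ordinals below $\beta$, each cofinally often. By the induction hypothesis we can choose an increasing sequence
\[
A\subseteq C_0\subseteq N_0\subseteq C_1\subseteq N_1\subseteq\cdots\subseteq C_\xi\subseteq N_\xi\subseteq\cdots\qquad(\xi<\partial)
\]
of submodels of $M$ of size $<\lambda_*$, with $\|C_0\|\ge F_6(\mu)$ and
\[
C_\xi\le_\gk M,\qquad C_\xi\prec^{\beta_*}_\theta M,\qquad N_\xi\in K^*_\kappa,\qquad N_\xi\prec^{\beta_\xi}_\theta M.
\]
Its union $C$ belongs to $K$. By \ref{aec} and \ref{kueker}(2), each $N_\xi$ carries $\kappa$ functions whose closed sets are $\prec_\kappa N_\xi$. Extend all these functions arbitrarily to $C$, and add constants for $A$. By \ref{stat} there is a submodel $N\in K_\kappa^*$ of $C$, of size $\le\mu$, closed under them. So $A\subseteq N$, and $N\cap N_\xi\prec_\kappa N_\xi$ for all $\xi$.

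We check $N\prec^\beta_\theta M$ by \ref{logic}(1). Let $\beta'<\beta$, and let $\bar a$ from $N$ and $\bar b$ from $M$ have length $<\theta$. Choose $\xi$ with $\bar a\subseteq C_\xi$ and $\beta_\xi=\beta'$. As $C_\xi\prec^{\beta_*}_\theta M$, we may assume $\bar b\subseteq C_\xi\subseteq N_\xi$. There is $\bar b'$ from $N\cap N_\xi$ with $(N_\xi,\bar a\bar b)\equiv_\theta(N_\xi,\bar a\bar b')$. Since $N_\xi\prec^{\beta'}_\theta M$, we get $(M,\bar a\bar b)\equiv^{\beta'}_\theta(M,\bar a\bar b')$.
\end{proof}

\begin{conclusion}\label{club}
Let $\kappa<\lambda$ be good, with $\lambda$ closed under $F_7$. Then each $K_{i,\kappa}$ is categorical in $\lambda$, and $\dot I(\lambda,K)=\chi_*$.
\end{conclusion}

\begin{proof}
For a $\kappa$-saturated $J$ of size $<\lambda$, the model $\Phi_i((\lambda+1)\times J)$ belongs to $K_{i,\kappa}$ and has size $\lambda$. Let $M\in K$ have size $\lambda$. By \ref{all}, $M\in K_{i,\kappa}$ for a unique $i$, and $M\equiv_\theta\bM_i$ for all $\theta<\lambda$. By \ref{logic}(4) it is enough to show $M\equiv_\lambda\bM_i$.

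For tuples of length $<\lambda$, say that $\bar a$ \emph{matches} $\bar b$ when $(M,\bar a)\equiv_\theta(\bM_i,\bar b)$ for all large $\theta<\lambda$. We show that this is a back and forth system. Let $\bar a$ match $\bar b$, and let all tuples below have length $\le\mu<\lambda$.

Given $\bar c$ from $M$, for each $\theta\in[F_1(\mu),\lambda)$ choose $\bar d_\theta$ with $(M,\bar a\bar c)\equiv_\theta(\bM_i,\bar b\bar d_\theta)$. By \eqref{F1} all the $\bar b\bar d_\theta$ have the same type, so $\bar a\bar c$ matches each of them.

Given $\bar d$ from $\bM_i$, choose $\bar c$ with $(M,\bar a\bar c)\equiv_{F_1(\mu)}(\bM_i,\bar b\bar d)$. By the previous paragraph $\bar a\bar c$ matches some $\bar b\bar d'$. By \eqref{F1}, $\bar b\bar d'\equiv\bar b\bar d$, so $\bar a\bar c$ matches $\bar b\bar d$.
\end{proof}

We now drop Hypothesis \ref{hyp}.

\begin{proof}[Proof of Theorem \ref{main}]
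Suppose the first sentence of $(a)$ holds, as witnessed by $\chi\mapsto\theta_\chi$. A strong limit $\lambda$ of cofinality $\aleph_0$ which is closed under this function is $\theta_\chi$-admissible for all $\chi<\lambda$. So $\dot I(\lambda,K)\ge\lambda$, and all of $(a)$ holds. This is incompatible with $(b)(\alpha),(\beta)$.

Suppose that sentence fails. If $K$ does not have arbitrarily large models, then $(b)$ holds with $\chi_*=0$. Otherwise Hypothesis \ref{hyp} holds for some $\chi$. Fix a good $\kappa$ and let $K_i=K_{i,\kappa}$. These are a.e.c.'s by \ref{aec}. Clause $(\alpha)$ holds by \ref{all}, and clause $(\beta)$ by \ref{club}. Clause $(\gamma)$ follows by applying Fact \ref{ecc} to each $\gk_{i,\kappa}$ and taking the supremum of the $\chi_*$ thresholds.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{cor}]
1) In case $(a)$ the first class in \ref{conj} is not stationary. In case $(b)$, by $(\alpha)$ and $(\beta)$, the second is not.

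2) An a.e.c.\ with $\LST_\gk\le\chi$ is determined by its restriction to models of size $\le\chi$. So up to renaming there is only a set of them. Let $G(\chi)$ bound $\theta_\chi$ for those in case $(a)$, and the threshold of $(\gamma)$ for those in case $(b)$. Let $\mathbf C$ be the class of strong limit cardinals closed under $G$. If $\lambda\in\mathbf C$ is as stated and $\dot I(\lambda,K)<\lambda$, then $(a)$ fails, and $\lambda$ is above the threshold of $(\gamma)$.
\end{proof}

\section{Concluding Remarks}

\begin{remark}
1) In case $(b)$ the large models can be listed. Fix a good $\kappa$ and a $\kappa$-saturated order $J$. For all large $\mu$, the models of cardinality $\mu$ are exactly the $\Phi_i((\mu+1)\times J)$, $i<\chi_*$. In particular they have arbitrarily large extensions, which is the structure alternative of \cite[3.16]{Sh893}.

\noindent 2) The bound $\lambda$ in $(a)$ cannot be raised: sets with one unary predicate have exactly $\lambda$ models in each $\lambda=\aleph_\lambda$. Every cardinal occurs as $\chi_*$ in $(b)$: take a disjoint union of that many copies of the class of pure sets.

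\noindent 3) Apart from Claim \ref{square}, the proof is in ZFC. That claim gets its contradiction from a model which looks like the monster up to $\mu$ but not up to $\mu^{++}$, much as an almost free group looks free. Above a strongly compact cardinal there are no squares, and almost free abelian groups are free. So a proof in ZFC would probably need a different idea at this point.
\end{remark}

\begin{question}
1) Does Claim \ref{square} follow from Hypothesis \ref{hyp} in ZFC? If so, Theorem \ref{main} and Conjecture \ref{conj} are theorems of ZFC.

\noindent 2) In case $(a)$, is $\dot I(\aleph_\alpha,K)\ge|\alpha|$ for all large $\alpha$, as it is for countable first order theories?
\end{question}

\end{document}
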